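\documentclass[11pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\newtheorem*{teoA}{Theorem 5.1}
\newtheorem*{teoB}{Theorem 5.3}
\newtheorem*{teoC}{Theorem 5.4}
\theoremstyle{remark}
\newtheorem{oss}[prop]{Remark}
\newtheorem{es}[prop]{Example}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}

\title{Stable bundles on K3 surfaces and their hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Let $S\subset\PP^g$ be a smooth K3 surface of genus $g$ and $C$ a general hyperplane section. We prove that a stable bundle of rank $r$ on $S$ remains stable on $C$, provided that $\Cliff(C)>r^2/4$ and that $S$ contains no curve of degree at most $r(r-1)$. There is no condition on the Chern classes, and the polarization may be primitive. In rank two we drop both hypotheses and confine the exceptions to three explicit cases. As a consequence, the tangent bundle of every smooth K3 surface $S\subset\PP^g$ is stable on the general hyperplane section.
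\end{abstract}

\section{Introduction}

Restriction to curves is one of the basic tools in the study of stable vector bundles. By a theorem of Mehta and Ramanathan \cite{MR}, a stable bundle $E$ on a polarized surface $(S,L)$ remains stable on a general curve in $|mL|$ if $m$ is large. The effective versions of Bogomolov \cite{Bo}, Langer \cite{Lan}, Hein \cite{He} and Feyzbakhsh \cite{Fe} require the curve to be large with respect to the discriminant of $E$. Bounds independent of the discriminant were found by Flenner \cite{Fl} for semistability and by Balaji and Koll\'ar \cite{BK} for stability, but they concern high multiples of $L$. Much less is known about hyperplane sections themselves. The model here is Barth's theorem \cite{Ba}: a stable bundle of rank two on $\PP^3$ is stable on a general plane, unless it is a twist of a null correlation bundle.

Let now $S$ be a K3 surface. The question is of particular interest for the tangent bundle, since $H^0(T_S|_C)$ is the kernel of the differential at $C$ of the moduli map $|L|\dashrightarrow M_g$. Hein \cite{He} proved that $T_S|_C$ is semistable for a general non-hyperelliptic $C\in|L|$. He obtained stability when the degree is large, see also \cite{GO}. Dutta and Huybrechts \cite{DH} deduced from restriction theorems that the curves in a non-primitive system vary maximally, and left the primitive case open. Maximal variation now follows from Bakker's proof of Matsushita's conjecture \cite{Bak}. That argument is Hodge-theoretic and does not give the stability of $T_S|_C$.

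In this article we prove a restriction theorem for hyperplane sections which involves only the rank.

\begin{teoA}
Let $S\subset\PP^g$ be a smooth K3 surface of genus $g$, $E$ a stable bundle of rank $r$ on $S$, and $C$ a general hyperplane section. If $\Cliff(C)>r^2/4$ and $S$ contains no curve of degree at most $r(r-1)$, then $E|_C$ is stable.
\end{teoA}

If $\Pic(S)$ is generated by the hyperplane class $L$, the hypotheses amount to $g\geq 2\lfloor r^2/4\rfloor+3$. For $r=2$ this reads $g\geq5$ and is sharp. In rank two we obtain an analogue of Barth's theorem on every $S$.

\begin{teoB}
Let $E$ be a stable bundle of rank two on a smooth K3 surface $S\subset\PP^g$. Then $E$ is stable on a general hyperplane section $C$, except possibly in the following cases:
\begin{itemize}
\item[(a)] a twist of $E$ has two sections whose degeneracy divisor is an irreducible conic, or $m\Gamma$, or $m\Gamma+\Gamma'$, where $\Gamma\neq\Gamma'$ are lines and $m\geq1$;
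\item[(b)] $g=4$ and $c_1(E)-L\in2\Pic(S)$;
\item[(c)] $g=3$ and a twist $E'$ of $E$ has $c_1(E')=0$ and $H^0(E'|_C)\neq0$.
\end{itemize}
\end{teoB}

Exceptions exist in all three cases. The tangent bundle is not among them, so that the stability problem has a positive answer for every very ample polarization, in any genus and for any Picard number.

\begin{teoC}
Let $S\subset\PP^g$ be a smooth K3 surface of genus $g\geq 3$ and $C$ a general hyperplane section. Then $T_S|_C$ is stable.
\end{teoC}

We do not treat hyperelliptic polarizations, and we do not claim that the bounds in Theorem 5.1 are optimal for $r\geq3$.

The starting point is the method of Grauert and M\"ulich, as in \cite{Ba}, \cite{Fl} and \cite{He}. If $A\subset E|_C$ is destabilizing, its derivative with respect to $C$ is a map from the kernel bundle $M$ of the canonical curve to $Hom(A,E|_C/A)$. When $A$ and $E|_C$ have the same slope, the stability of $M$ does not force this map to vanish. We show instead that its kernel comes from a linear subspace of $H^0(\omega_C)$. These subspaces form a foliation on a cover of $|L|$, and along each leaf $A$ is induced by a subsheaf of $E$. Since $E$ is stable, the curves in a leaf must have a base point, and this point traces a curve of small degree on $S$.

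\section{Background material}

\subsection{Stability}
We work over $\mathbb{C}$. Throughout, $S$ is a K3 surface and $L$ is a very ample line bundle with $L^2=2g-2$. Degrees of curves and slopes $\mu$ of sheaves on $S$ are computed with respect to $L$, and \emph{stable} means slope stable. A \emph{twist} of $E$ is a bundle $E(D)$ with $D\in\Pic(S)$.

We use the following facts about bundles on curves in characteristic zero (see \cite{HL}, Chapters 1--3). Stability is an open condition. The maximal destabilizing subbundle of a bundle and the socle of a semistable bundle are Galois invariant. If $\mu_{\min}(A)\geq\mu_{\max}(A')$, then every subsheaf of $Hom(A,A')$ has degree at most $0$.

\subsection{Canonical curves}
Let $C$ be a non-hyperelliptic curve of genus $g\geq3$ over an algebraically closed field of characteristic zero. For a line bundle $N$ put
\begin{equation}\label{cliff}
\Cliff(N)=\deg N-2h^0(N)+2=2g-\deg N-2h^1(N).
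\end{equation}
The Clifford index $c=\Cliff(C)$ is the minimum of $\Cliff(N)$ over all $N$ with $h^0(N)\geq 2$ and $h^1(N)\geq2$. If $g=3$ one sets $c=1$. Then $1\leq c\leq(g-1)/2$, and $h^0(N)\geq2$ implies $\deg N\geq c+2$. If $c=1$, the bundles attaining the minimum are the $g^1_3$'s, their residuals, and the $g^2_5$ of a plane quintic. For $g\geq5$ there is at most one of them in each degree (see \cite{ACGH}).

Put $V=H^0(\omega_C)$. For a nonzero subspace $W\subset V$ let
$$M_W=\ker(W\otimes\cO_C\to\omega_C),\qquad M=M_V.$$
If $W$ has codimension $k\leq c$, its base divisor $Z$ satisfies
\begin{equation}\label{base}
\deg Z\leq k.
\end{equation}
Indeed, by Riemann--Roch a subdivisor of $Z$ of degree $k+1$ would move in a pencil.

\begin{lem}[cf. \cite{PR}]\label{pr}
Let $F$ be a bundle of rank $f$ on $C$, generically generated by a space of sections of dimension $f+\varepsilon$. Then $h^0(\det F)\geq\varepsilon+1$. If every $f$-dimensional subspace generically generates $F$, then $h^0(\det F)\geq f\varepsilon+1$.
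\end{lem}
\begin{proof}
Let $F'$ be the subsheaf generated by the sections. A general choice of $f-1$ of them gives $0\to\cO_C^{f-1}\to F'\to\det F'\to0$, whence the first bound. In the second case the kernel of the wedge map to $H^0(\det F)$ misses a Grassmannian of dimension $f\varepsilon$.
\end{proof}

\subsection{The universal hyperplane section}
Let $B=|L|$ and let $I\subset S\times B$ be the incidence variety, with projections $\pi:I\to S$ and $\rho:I\to B$. The map $\pi$ is a projective bundle. Let $K=\mathbb{C}(B)$, and let $C_K$ and $C_{\overline K}$ be the generic and the geometric generic fibre of $\rho$. We need a statement of Franchetta type (cf. \cite{Wo}).

\begin{lem}\label{pic}
Every Galois invariant class in $\Pic(C_{\overline K})$ is the restriction of a unique class in $\Pic(S)$.
\end{lem}
\begin{proof}
Outside a subset of codimension two in $B$, a fibre of $\rho$ is smooth or has one ordinary node. It is irreducible, because its dualizing sheaf is the restriction of $L$ and so is globally generated. Hence the pull-back of a prime divisor $\Delta\subset B$ is a prime divisor, with geometrically integral generic fibre over $\Delta$. It follows that $\Pic(C_K)=\Pic(I)/\rho^*\Pic(B)=\Pic(S)$.

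The obstruction to descending an invariant class to $C_K$ lies in the kernel of $\Br(K)\to\Br(\mathbb{C}(I))$. Its residue along $\Delta$ vanishes over $\mathbb{C}(\rho^{-1}\Delta)$. Since $\mathbb{C}(\Delta)$ is algebraically closed in this field, the residue is zero. Thus the obstruction lies in $\Br(B)=0$.
\end{proof}

In the sequel $U$ denotes an irreducible variety with an \'etale map to the locus of smooth curves in $B$. We shrink $U$ whenever convenient. Put $\cC=I\times_BU$, with fibres $C_u$, and write again $\pi:\cC\to S$ for the projection, which is smooth. There are natural identifications
$$T_uU=H^0(\omega_{C_u}),\qquad T_{\cC/S}|_{C_u}=M.$$
A \emph{vertical connection} on a bundle $F$ on $\cC$ is a connection $F\to F\otimes\Omega^1_{\cC/S}$ relative to $\pi$. A bundle pulled back from $S$ has one. The property passes to direct summands, duals, tensor products and determinants. By Lemma \ref{pic}, a line bundle which is defined over $K$ has a vertical connection after shrinking $U$.

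\section{Quotients of the kernel bundle}

In this section $C$, $c$, $V$ and $M$ are as in Subsection 2.2.

\begin{prop}\label{linear}
Let $\psi:M\to Q$ be a surjection onto a bundle of rank $k\geq1$ and degree at most $0$. Assume that $k<c$ or $k=1$. Then one of the following occurs:
\begin{itemize}
\item[(i)] $\ker\psi=M_W$ for a unique subspace $W\subset V$ of codimension $k$;
\item[(ii)] $g=4$ and $Q\cong A_1\otimes A_2^{-1}$, where $A_1\neq A_2$ are the two $g^1_3$'s.
\end{itemize}
\end{prop}
\begin{proof}
Uniqueness is clear, since a subspace $W$ of dimension at least two is spanned by the fibres of $M_W$. By Noether's theorem $H^0(M^\vee)=V^\vee$, so (i) holds if $Q\cong\cO_C$. We may therefore assume that $Q\not\cong\cO_C$ and that (ii) does not hold.

The bundle $G=(V\otimes\cO_C)/\ker\psi$ sits in an exact sequence
$$0\to Q\to G\to\omega_C\to0.$$
It has rank $k+1$ and degree at most $2g-2$, and it is generated by $V\subset H^0(G)$. For a subbundle $F\subset G$ put $V_F=V\cap H^0(F)$. Choose $F$ of minimal rank $f$ such that $\varepsilon=\dim V_F-f$ is positive. This is possible because $G$ has this property. By minimality, every $f$-dimensional subspace of $V_F$ generically generates $F$. The quotient $F'=G/F$ is generated by $V/V_F\subset H^0(F')$. Hence $\deg F'\geq0$, and $\varepsilon'=\dim(V/V_F)-\rk F'$ is nonnegative. We have
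$$\varepsilon+\varepsilon'=g-k-1.$$

Suppose that $\varepsilon'>0$. By Lemma \ref{pr} both $\det F$ and $\det F'$ have at least two sections. Their degrees are then at least $c+2$, and consequently at most $2g-4-c$. By (\ref{cliff}) each of them has Clifford index at least $c$, and equality forces $h^1\geq2$. Lemma \ref{pr} gives
$$2c\leq\Cliff(\det F)+\Cliff(\det F')\leq\deg G-2(\varepsilon+\varepsilon')=2k+\deg Q.$$
Thus $k=c=1$, $\deg Q=0$, and $F'$ and $\omega_C\otimes F^{-1}$ are line bundles of the same degree which compute the Clifford index. They differ by $Q\not\cong\cO_C$, so we are in case (ii), a contradiction. Hence $\varepsilon=g-k-1$.

Suppose that $f\geq2$. Since $\deg F\leq2g-2$, Lemma \ref{pr} gives
$$2(g-k-1)+1\leq h^0(\det F)\leq g,$$
so that $k\geq(g-1)/2\geq c$. Then $k=1$, $g=3$, $F=G$ and $h^0(\det G)=3$. This means $\det G\cong\omega_C$ and $Q\cong\cO_C$, which was excluded.

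Therefore $F$ is a line bundle and $W=V_F$ has codimension $k$. The map $F\to\omega_C$ is nonzero, so $M_W=\ker(W\otimes\cO_C\to F)\subset\ker\psi$. Both sheaves are subbundles of $M$ of rank $g-k-1$, hence they coincide.
\end{proof}

The next lemma also follows from Butler's theorem on multiplication maps \cite{Bu}. We include a direct proof.

\begin{lem}\label{poles}
If $Z$ is an effective divisor of degree $z$, with $1\leq z\leq c$, then $H^0(M^\vee(Z))=H^0(M^\vee)$.
\end{lem}
\begin{proof}
We have $h^0(\cO_C(Z))=1$. By the sequence
$$0\to\omega_C^{-1}(Z)\to V^\vee\otimes\cO_C(Z)\to M^\vee(Z)\to0$$
it suffices to show that $H^1(\omega_C^{-1}(Z))\to V^\vee\otimes H^1(\cO_C(Z))$ is injective. A nonzero element of the kernel is a nonsplit extension $0\to\cO_C(Z)\to G\to\omega_C\to0$ with $h^0(G)=g+1$. Since $h^0(\det G)=g-1+z<2g-1$, Lemma \ref{pr} yields a line subbundle $N\subset G$ with $h^0(N)\geq2$. Then $N=\omega_C(-Z')$ with $Z'$ effective of degree $z'>0$, and
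\begin{equation}\label{sum}
h^0(N)+h^0(Z+Z')\geq g+1.
\end{equation}

If $h^0(Z')=1$, then $h^0(Z+Z')\geq z'+1$ and $\Cliff(Z+Z')\leq z-z'<c$. Hence $h^1(Z+Z')\leq1$, and Riemann--Roch gives $g\leq z+1$, which is absurd.

If $h^0(Z')\geq2$, then $\Cliff(N)\geq c$. Moreover $\deg N\geq c+2$ gives $0<z+z'\leq2g-4$, so $\Cliff(Z+Z')\geq1$ by Clifford's theorem. But (\ref{sum}) says that $\Cliff(N)+\Cliff(Z+Z')\leq z\leq c$, a contradiction.
\end{proof}

\section{The foliation associated to a destabilizing subbundle}

From now on $c$ is the Clifford index of a general $C\in|L|$. In this section $E$ is a stable bundle of rank $r$ on $S$ whose restriction to the general $C\in|L|$ is \emph{not} stable.

\begin{lem}\label{choice}
There exist $U\to B$ of degree $\delta$ and a subbundle $A\subset\pi^*E$ on $\cC$, of rank $a$ with $0<a<r$, such that:
\begin{itemize}
\item[(i)] $\mu_{\min}(A_u)\geq\mu_{\max}(E|_{C_u}/A_u)$ for all $u\in U$;
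\item[(ii)] if $\delta>1$, then $E|_{C_{\overline K}}$ is polystable, $A$ is a direct summand of $\pi^*E$, and the sum of its $\delta$ Galois conjugates is direct.
\end{itemize}
In particular $\delta a\leq r$, $\deg A_u\geq a\mu(E)$, and $\det A$ has a vertical connection.
\end{lem}
\begin{proof}
The bundle $E|_{C_{\overline K}}$ is not stable. If it is unstable, take the maximal destabilizing subbundle. If it is semistable but not polystable, take the socle. In both cases $A$ is defined over $K$ and $\delta=1$. If it is polystable, a general endomorphism of $E|_{C_K}$ has at least two eigenvalues in $\overline K$. Let $A$ be the generalized eigenbundle of one of them, and let $\mathbb{C}(U)$ be the field generated over $K$ by this eigenvalue.
\end{proof}

Fix such an $A$. It defines an $S$-morphism $\gamma:\cC\to\mathrm{Gr}(a,E)$, whose relative differential is a map
$$\varphi:T_{\cC/S}\to Hom(A,\pi^*E/A).$$
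Let $k\leq a(r-a)$ be the generic rank of $\varphi$. By (i), the image of $\varphi$ on the generic fibre is a quotient of $M$ of degree at most $0$.

\begin{defn}
We say that $A$ is \emph{linear} if $k\leq c$ and, after shrinking $U$, there is a subbundle $W\subset T_U$ of corank $k$ such that $\ker(\varphi|_{C_u})=M_{W_u}$ for all $u\in U$. We then denote by $Z_u$ the base divisor of $W_u$.
\end{defn}

Apply Proposition \ref{linear} to the geometric generic fibre. The subspace it provides is unique, so it is defined over $\mathbb{C}(U)$. Thus $A$ is linear if $k<c$, with $W=T_U$ when $k=0$. It is also linear if $k=1$, unless the image of $\varphi$ is as in Proposition \ref{linear} (ii).

Let $A$ be linear, let $u\in U$, and let $x\in C_u$ be general. Then $\gamma$ has constant rank near $(x,u)$. The component through $(x,u)$ of the fibre of $\gamma$ projects isomorphically onto an algebraic subvariety $\Lambda_x\subset U$. Near $u$ this subvariety is smooth and tangent to $W$, and
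$$T_u\Lambda_x=W_u(-x)=\{v\in W_u: v(x)=0\}.$$
Its dimension $g-k-1$ is positive.

\begin{lem}\label{integrable}
If $A$ is linear and $g-k\geq3$, then $W$ is integrable.
\end{lem}
\begin{proof}
The Lie bracket induces a map $\bigwedge^2W_u\to T_uU/W_u$. It vanishes on the tangent space of every submanifold tangent to $W$, in particular on $W_u(-x)$ for general $x\in C_u$. Each of its components is therefore a $2$-form on $W_u$ which is divisible by the evaluation at $x$. These evaluations span $W_u^\vee$, whereas a nonzero $2$-form cannot be divisible by three independent linear forms.
\end{proof}

\begin{prop}\label{leaf}
Assume that $A$ is linear and $W$ is integrable. Let $\Lambda$ be a small connected analytic leaf through a point $u\in U$. There is a subsheaf $F\subset E$ of rank $a$, which is a subbundle outside a finite set, with the following property. For $\lambda$ outside a proper analytic subset of $\Lambda$, the sheaves $A_\lambda$ and $F|_{C_\lambda}$ coincide away from $Z_\lambda$, and
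$$\det A_\lambda\cong\det F|_{C_\lambda}(Y_\lambda),$$
where $Y_\lambda$ is a divisor of positive degree supported on $Z_\lambda$. In particular $k\geq1$.
\end{prop}
\begin{proof}
Write $\cC_\Lambda$ for the family over $\Lambda$. The kernel of $d\pi$ on $\cC_\Lambda$ consists of vertical vectors lying in $W$, and $\varphi$ kills them away from the base points. Hence, wherever $\pi|_{\cC_\Lambda}$ is a submersion, $\gamma|_{\cC_\Lambda}$ factors locally through a section of $\mathrm{Gr}(a,E)\to S$.

The germ of $\Lambda_x$ at $u$ is contained in $\Lambda$, and the curves parameterized by $\Lambda_x$ dominate $S$. So the Zariski closure $\Sigma$ of $\gamma(\cC_{\Lambda_x})$ is an irreducible surface dominating $S$, and it contains the image of one of the local sections above. By analytic continuation $\gamma(\cC_\Lambda)\subset\Sigma$.

Let $\widetilde\Sigma$ be a resolution of $\Sigma$, and let $f:\widetilde\Sigma\to S$ be the projection, of degree $n$ and with ramification divisor $R$. The meromorphic map $\cC_\Lambda\dashrightarrow\widetilde\Sigma$ is holomorphic outside codimension two, hence over the complement of a proper analytic subset of $\Lambda$. For $\lambda$ in this complement we obtain a curve $\widetilde C\subset\widetilde\Sigma$ mapping isomorphically onto $C_\lambda$. Every $v\in W_\lambda$ lifts to a section of
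$$N_{\widetilde C/\widetilde\Sigma}=N_{C_\lambda/S}(-R|_{\widetilde C}).$$
Thus $R|_{\widetilde C}\leq Z_\lambda$, and (\ref{base}) gives $\widetilde C^2\geq2g-2-k>g-1$. By the Hodge index theorem
$$(2g-2)^2=(f^*L\cdot\widetilde C)^2\geq n(2g-2)\,\widetilde C^2,$$
so $n=1$.

Let $\mathcal{A}\subset f^*E$ be the tautological subbundle and put $F=f_*\mathcal{A}\subset E$. Then $\det\mathcal{A}=(f^*\det F)(X)$ for an $f$-exceptional divisor $X$. The exceptional locus of $f$ is the support of $R$, which meets $\widetilde C$ only in $Z_\lambda$. It remains to set $Y_\lambda=X|_{\widetilde C}$ and to note that $c_1(F)\cdot L<a\mu(E)\leq\deg A_\lambda$, by the stability of $E$.
\end{proof}

A priori the base points produced by Proposition \ref{leaf} could sweep out the whole surface as the leaf varies. The vertical connection on $\det A$ prevents this.

\begin{lem}\label{sections}
Let $q_1,\dots,q_m$ be disjoint sections of $\cC\to U$, with $1\leq m\leq c$, and let $\nu_1,\dots,\nu_m$ be nonzero integers. If $\cO_{\cC}(\sum\nu_iq_i)$ has a vertical connection, then the differential of $\pi\circ q_i:U\to S$ at $u$ has kernel $H^0(\omega_{C_u}(-q_i(u)))$. In particular the image of $\pi\circ q_i$ is a curve.
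\end{lem}
\begin{proof}
Let $\sigma$ be the canonical meromorphic section of the line bundle, and let $z_i$ be a local equation of $q_i(U)$. Then $\nabla\sigma/\sigma$ is a section of $\Omega^1_{\cC/S}(\sum q_i)$ with polar part $\nu_i\,dz_i/z_i$ along $q_i(U)$. Its restriction to $C_u$ is a section of $M^\vee(\sum q_i(u))$, which has no poles by Lemma \ref{poles}. Hence $dz_i$ vanishes on $T_{\cC/S}$ at $q_i(u)$. In other words, the tangent space of $q_i(U)$ contains the fibre of $T_{\cC/S}$ at $q_i(u)$, which is $H^0(\omega_{C_u}(-q_i(u)))$.
\end{proof}

\begin{cor}\label{curve}
Assume that $A$ is linear and $W$ is integrable. Then there is an irreducible curve $\Gamma\subset S$ of degree at most $\delta k$ which contains a point of $Z_u$ for general $u\in U$.
\end{cor}
\begin{proof}
Choose an \'etale map $U_1\to U$ over which the supports of the $Z_u$ form disjoint sections $q_1,\dots,q_m$. By (\ref{base}) we have $m\leq k\leq c$. For $D\in\Pic(S)$ and $\nu\in\mathbb{Z}^m$ with $\sum\nu_i>0$, consider the closed subset of $U_1$ where
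$$\det A_u\cong\cO_{C_u}\Big(D+\sum\nu_iq_i(u)\Big).$$
There are countably many such subsets. By Proposition \ref{leaf} they cover a dense open subset of every leaf. By Baire's theorem every leaf lies in one of them, and therefore one of them is the whole of $U_1$.

For the corresponding $\nu$, the bundle $\cO(\sum\nu_iq_i)$ is isomorphic to $\det A\otimes\pi^*\cO_S(-D)$ after shrinking $U_1$. So it has a vertical connection. By Lemma \ref{sections}, a section $q_i$ with $\nu_i\neq0$ is mapped by $\pi$ into an irreducible curve $\Gamma$. The image of $q_i$ in $I$ is then dense in $\pi^{-1}(\Gamma)$, which has degree $L\cdot\Gamma$ over $B$. On the other hand it is contained in the image of $\bigcup_{u\in U}Z_u$, which has degree at most $\delta k$ over $B$.
\end{proof}

\section{The main theorem}

\begin{teo}\label{main}
Let $S\subset\PP^g$ be a smooth K3 surface of genus $g$, $E$ a stable bundle of rank $r$ on $S$, and $C$ a general hyperplane section. If $\Cliff(C)>r^2/4$ and $S$ contains no curve of degree at most $r(r-1)$, then $E|_C$ is stable.
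\end{teo}
\begin{proof}
Suppose not, and take $A$ as in Lemma \ref{choice}. Since $k\leq a(r-a)\leq r^2/4<c$, the subbundle $A$ is linear. Moreover $g-k\geq2c+1-k\geq3$, so $W$ is integrable by Lemma \ref{integrable}. Corollary \ref{curve} gives a curve on $S$ of degree at most
$$\delta k\leq\delta a(r-a)\leq r(r-1),$$
a contradiction.
\end{proof}

\begin{cor}\label{rankone}
Assume that $\Pic(S)=\mathbb{Z}L$ and $g\geq2\lfloor r^2/4\rfloor+3$. Then every stable bundle of rank $r$ on $S$ is stable on a general curve in $|L|$.
\end{cor}
\begin{proof}
By Lazarsfeld's theorem \cite{Laz} the smooth curves in $|L|$ are Brill--Noether general, so $c=\lfloor(g-1)/2\rfloor>r^2/4$. Every curve on $S$ has degree at least $2g-2>r^2$.
\end{proof}

\begin{teo}\label{two}
Let $E$ be a stable bundle of rank two on a smooth K3 surface $S\subset\PP^g$. Then $E$ is stable on a general hyperplane section $C$, except possibly in the following cases:
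\begin{itemize}
\item[(a)] a twist of $E$ has two sections whose degeneracy divisor is an irreducible conic, or $m\Gamma$, or $m\Gamma+\Gamma'$, where $\Gamma\neq\Gamma'$ are lines and $m\geq1$;
\item[(b)] $g=4$ and $c_1(E)-L\in2\Pic(S)$;
\item[(c)] $g=3$ and a twist $E'$ of $E$ has $c_1(E')=0$ and $H^0(E'|_C)\neq0$.
\end{itemize}
\end{teo}
\begin{proof}
Assume that $E|_C$ is not stable and that neither (b) nor (c) holds. Take $A$ as in Lemma \ref{choice}. We write line bundles on $C_{\overline K}$ additively and put $\eta=\det E-2A$. Then $\deg\eta\leq0$, $k\leq1$, and the image of $\varphi$ is a subsheaf of $\eta$. An element of the Galois group either fixes the classes $A$ and $A+\eta$ or exchanges them.

\medskip
\emph{Step 1: $A$ is linear.} Otherwise $g=4$ and $\eta=A_1-A_2$, where $A_1\neq A_2$ and $A_1+A_2=\omega$. The map given by $|2A_i|$ is composed with $|A_i|$, so $2A_1\neq2A_2$ and $\eta\neq-\eta$. Hence an element of the Galois group exchanges $A$ and $A+\eta$ if and only if it exchanges $A_1$ and $A_2$. The class $A-A_2=(A+\eta)-A_1$ is therefore invariant. Since $\det E=2(A-A_2)+\omega$, Lemma \ref{pic} gives (b).

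\medskip
\emph{Step 2: $W$ is integrable.} By Lemma \ref{integrable} we may assume $g=3$ and $k=1$. If $\eta=0$, then the class $A$ is invariant and Lemma \ref{pic} gives (c). So $\eta\neq0$. The image of $\varphi$ is $M/M_W\cong\cO(-Z)$, and it is contained in $\eta$. Hence $Z$ is not empty. It consists of one point $q$, and $W=H^0(\omega(-q))$.

We claim that $\cO(2q)$ has a vertical connection. This is clear if $\delta=1$. If $\delta=2$, then $\pi^*E$ is the direct sum of $A$ and its conjugate $\overline A$. Thus $\eta=\overline A-A$ has degree $0$ and has a vertical connection. Write $\eta=p-q$ with $p\neq q$. From $\overline\eta=-\eta$ we get $p+\overline p\sim q+\overline q$. As the curve is not hyperelliptic, these divisors are equal and $p=\overline q$. So $p+q$ is defined over $K$, and both $\cO(p+q)$ and $\cO(p-q)$ have vertical connections. The claim follows.

By Lemma \ref{sections}, $W$ is the kernel of $d(\pi\circ q)$, so it is integrable.

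\medskip
\emph{Step 3: (a) holds.} By Corollary \ref{curve} we have $k=1$ and $W_u=H^0(\omega(-q(u)))$, where $q(u)$ moves on an irreducible curve $\Gamma\subset S$. The leaves of $W$ are therefore open pieces of the hyperplanes $\{C: q\in C\}\subset B$, for $q\in\Gamma$.

For each leaf, Proposition \ref{leaf} gives a class $D=\det F$ and a section $s$ of $E(-D)$ with finitely many zeros. On a general curve of the leaf, $s$ vanishes only at $q$, to order $\nu=\deg A_u-D\cdot L>0$. Such a curve has general tangent direction at $q$, so $\mult_qs=\nu$. Some pair $(D,\nu)$ occurs for uncountably many $q\in\Gamma$. The pairs $(q,[s])$ such that $s$ has finitely many zeros and $\mult_qs\geq\nu$ form a locally closed subset of $\Gamma\times\PP H^0(E(-D))$. Hence there is a holomorphic family $(q_t,s_t)$ of such pairs, where $t$ is a local coordinate at a smooth point of $\Gamma$.

Let $s_t'$ be the derivative with respect to $t$. If $s_t\wedge s_t'$ vanished for all $t$, then $s_t'/s_t$ would be regular outside a finite set, hence constant on $S$. Then $[s_t]$ would not depend on $t$, and $s_t$ would vanish along $\Gamma$, which is not the case. So for general $t$ we obtain a divisor $\Theta=\mathrm{div}(s_t\wedge s_t')$. Since $\mult_{q_t}s_t'\geq\nu-1$, we have
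$$\mult_{q_t}\Theta\geq2\nu-1\geq 1,\qquad L\cdot\Theta=\deg\eta+2\nu\leq2\nu.$$

The surface $S$ contains at most countably many rational curves. We may thus choose $t$ so that no rational curve different from $\Gamma$ passes through $q_t$. An irreducible curve of degree $e$ with a point of multiplicity at least $e-1$ is rational. As $L\cdot\Theta-\mult_{q_t}\Theta\leq1$, the only component of $\Theta$ through $q_t$ is $\Gamma$. Writing $\Theta=m\Gamma+\Theta'$ with $q_t\notin\Theta'$, we find $m\geq1$ and
$$m(L\cdot\Gamma-1)+L\cdot\Theta'\leq1.$$
This is (a).
\end{proof}

\begin{teo}\label{tangent}
Let $S\subset\PP^g$ be a smooth K3 surface of genus $g\geq 3$ and $C$ a general hyperplane section. Then $T_S|_C$ is stable.
\end{teo}
\begin{proof}
The bundle $T_S$ is stable with respect to every ample class (see \cite{Hu}, Chapter 9). We exclude the three cases of Theorem \ref{two}. Recall that $\Pic(S)$ is torsion free and even, so that the square of a class in $2\Pic(S)$ is divisible by $8$.

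In case (a), let $\Theta\in|2D|$ be the degeneracy divisor of two sections of $T_S(D)$. It is not a conic, which has square $-2$. If $\Theta=m\Gamma+\Gamma'$, then the parity of $\Theta\cdot\Gamma$ gives $\Gamma\cdot\Gamma'=0$, and $\Theta^2=-2(m^2+1)$ is not divisible by $8$. Hence $\Theta=m\Gamma$, with $m$ even and $D=\frac m2\Gamma$. The bundle $T_S(j\Gamma)|_\Gamma$ is an extension of $\cO_{\PP^1}(-2-2j)$ by $\cO_{\PP^1}(2-2j)$. It has one section for $j=1$ and none for $j\geq2$. Since $H^0(T_S)=0$, we get $h^0(T_S(D))\leq1$, a contradiction.

Case (b) is impossible because $L^2=6$.

In case (c) we would have $H^0(T_S|_C)\neq0$ for the general plane section of a quartic. The moduli map $|L|\dashrightarrow M_3$ would then fail to be generically finite. By Bakker's theorem \cite{Bak}, a Lagrangian fibration of an irreducible holomorphic symplectic manifold is either isotrivial or of maximal variation. Apply this to a smooth moduli space of sheaves on $S$ with Mukai vector $(0,L,1)$. It is fibred over $|L|$, with general fibre isomorphic to the Jacobian of the corresponding curve. This fibration is not isotrivial, because $|L|$ contains irreducible nodal curves. So the Jacobians, and hence the curves, vary maximally, a contradiction.
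\end{proof}

\section{Geometric interpretation of Theorems \ref{two} and \ref{tangent}}

None of the three cases of Theorem \ref{two} can be omitted.

\begin{es}
Let $\Gamma\cong\PP^1$ be a line or an irreducible conic on $S$, and let $E$ be the kernel of the evaluation map $\cO_S^2\to\cO_{\PP^1}(1)$. Then $\mu(E)=-L\cdot\Gamma/2\geq-1$. A line subsheaf of $\cO_S^2$ of degree at least $-1$ lies in a constant summand $\cO_S$, and it is either $\cO_S$ or the ideal of a line. Such a summand meets $E$ in $\cO_S(-\Gamma)$. Hence $E$ is stable. On the other hand $E|_C$ is $\cO_C\oplus\cO_C(-q)$ if $\Gamma\cap C=\{q\}$, and $\cO_C(-p)\oplus\cO_C(-q)$ if $\Gamma\cap C=\{p,q\}$. This is case (a). The leaves of $W$ are the systems of hyperplanes through the points of $\Gamma$.
\end{es}

\begin{es}
Let $\Pic(S)=\mathbb{Z}L$ and $g=4$, with $S$ lying on a smooth quadric threefold. The spinor bundle with first Chern class $-1$ has no sections and no intermediate cohomology, so its restriction to $S$ is stable. On a smooth quadric surface it splits according to the two rulings, and on $C$ it becomes $A_1^{-1}\oplus A_2^{-1}$. This is case (b), and here $A$ is not linear.
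\end{es}

\begin{es}
Let $\Pic(S)=\mathbb{Z}L$ and $g=3$, and let $N$ be a null correlation bundle on $\PP^3$. Since $H^0(N)=H^1(N(-4))=0$, the bundle $N|_S$ is stable. It acquires a section on every plane. This is case (c). Here $A$ is linear, but $W$ is the contact distribution on the dual projective space, which is not integrable.
\end{es}

\begin{oss}
The last two examples show that Corollary \ref{rankone} is sharp for $r=2$. Some bound on the rank is needed in every genus. Indeed the kernel of $H^0(L)\otimes\cO_S\to L$ is a stable bundle of rank $g$ and negative slope \cite{Ca}, and the equation of $C$ gives a section of its restriction to $C$.
\end{oss}

Finally, let $e\in H^1(\omega_C^{-2})=H^0(\omega_C^3)^\vee$ be the class of the normal sequence
$$0\to T_C\to T_S|_C\to\omega_C\to0.$$
A subsheaf $\omega_C(-Z)\subset\omega_C$ lifts to $T_S|_C$ exactly when $e$ lies in the span of $Z$ on the tricanonical curve. Theorem \ref{tangent} therefore takes the following form.

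\begin{cor}
For a general hyperplane section $C$ of a smooth K3 surface $S\subset\PP^g$, the class $e$ does not lie in the span of any effective divisor of degree at most $2g-2$ on the tricanonical model of $C$.
\end{cor}

The Kodaira--Spencer map of $|L|$ at $C$ is $v\mapsto e\cdot v$. Its injectivity is thus the special case of the corollary in which the divisor is canonical. For $g\geq4$ our proof of this case is independent of \cite{Bak}.

\end{document}
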